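\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\pmb{k}}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title[Subgroups of $GL_n$ with large residual image]{An elementary proof of the structure theorem for subgroups of $GL_n$ with large residual image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a complete local Noetherian ring whose residue field is finite and contains a field $\kk$. Manoharmayum's structure theorem says that, a few small $\kk$ apart, a closed subgroup of $GL_n(A)$ whose residual image contains $SL_n(\kk)$ can be conjugated so as to contain $SL_n(W(\kk)_A)$. We give a short, self-contained proof which uses no group cohomology. It covers every case of the original statement except $n=2$, $\kk=\F_4$, where we show that the statement is false.
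\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq 2$ and a finite field $\kk$ of characteristic $p$ with $q$ elements. If $(A,\m_A)$ is a complete local ring whose residue field contains $\kk$, then there is a unique local homomorphism from the Witt ring $W(\kk)$ to $A$ inducing the inclusion $\kk\subseteq A/\m_A$. Its image is denoted by $W(\kk)_A$, or simply by $W_A$. This article gives an elementary proof of the following theorem of Manoharmayum \cite{man}.

\begin{mainthm}
Let $(A,\m_A)$ be a complete local Noetherian ring whose residue field is finite and contains $\kk$, and let $G$ be a closed subgroup of $GL_n(A)$. Suppose that:
\begin{itemize}
\item $q\geq 7$ if $n=2$, $q\geq 5$ if $n=3$, and $q\geq 4$ if $n\geq 4$.
\item The image of $G$ in $GL_n(A/\m_A)$ contains $SL_n(\kk)$.
\end{itemize}
Then $uGu^{-1}\supseteq SL_n(W_A)$ for some $u\in GL_n(A)$ with $u\equiv I \bmod{\m_A}$.
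\end{mainthm}

The statement in \cite{man} allows exactly one more case, namely $n=2$ and $q=4$.\footnote{Statements and numbering from \cite{AB,dor,EM,man} are those of the arXiv versions.} That case has to be removed: the binary icosahedral group is a finite subgroup of $SL_2(W(\F_4))$ which maps onto $SL_2(\F_4)$. (See Remark \ref{F4}.)

Here is the plan. It is enough to treat finite $A$, and we argue by induction, dividing by a minimal ideal $J$. The kernel of reduction modulo $J$ on a suitable subgroup of $G$ is then either as large as possible, in which case we are done, or made up of scalars. This dichotomy is proved in section 2. In section 3 we show that, when the kernel is scalar, the diagonal torus forces a lift of an elementary matrix to be elementary up to a diagonal factor, and one commutator removes that factor. Section 4 carries out the induction. Apart from basic properties of $W(\kk)$, the only fact we take for granted in the proof is that $SL_n$ of a local ring is generated by elementary matrices, which is Gaussian elimination.

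We write $\M(R)$, resp.\ $\M_0(R)$, for the $n$ by $n$ matrices, resp.\ those of trace $0$, with entries in $R$. The matrix units are $e_{ij}$, and $E_{ij}(x):=I+xe_{ij}$ for $i\neq j$.

The earlier proofs are cohomological. The one in \cite{man} uses the computation of $H^1$ with adjoint coefficients by Cline, Parshall and Scott \cite{CPS} and an analysis of $H^2(SL_n(\kk),\F_p)$ following Quillen \cite{quillen}. It also needs the non-splitting of $SL_n(W(\kk)/p^{m+1})\to SL_n(W(\kk)/p^m)$, a variant of this modulo scalars, and an injectivity theorem for $H^2$. Eardley and Manoharmayum \cite[section 4]{EM} shorten the deduction and treat further small fields, which we do not consider. Arias-de-Reyna and B\"ockle \cite{AB} prove a more precise result for reductive groups. Both of these works still rest on results about $H^1$, Schur multipliers and non-splitting. None of those results is used here.

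Several of our steps have precedents. The induction along a minimal ideal, with cases according to the kernel, is as in \cite{EM}. Lemma \ref{submodules} is well known and is also \cite[Lemma 3.3(i)]{man}. Section 3 is closest to the work of Dorobisz \cite[Lemma 13 and section 6]{dor} on deformations of the standard representation of $SL_n(R)$. He normalises a lift of the torus, exploits the commutation of lifts of elementary matrices, and compares opposite elementary matrices by means of a Weyl element. The additivity of the $(2,1)$ entry, and the use of the torus to remove other entries, occur in the non-splitting argument of \cite[Proposition 3.7]{man}. Those calculations start from a homomorphic lift. Our observation is that they can be carried out with lifts known only up to scalars, and that they then prove the structure theorem directly. One never has to decide whether an extension splits, nor whether $p$ divides $n$ beyond the single case $n=p=2$.

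\section{The diagonal torus}

From now on $n$ and $q$ satisfy the first hypothesis of the main theorem. In this section and the next, $A$ is a finite local ring with residue field $\kk$.

Let $\zeta\in W_A$ be the Teichm\"uller lift of a generator of $\kk^\times$. It has order $q-1$, and two distinct powers of $\zeta$ differ by a unit of $W_A$. Let $\T$ be the group of matrices $t=\diag(t_1,\ldots,t_n)$ of determinant $1$ in which each $t_i$ is a power of $\zeta$, and let $\T_0:=\{t\in\T: t_1=t_2\}$. Both groups have order prime to $p$. Conjugation by $t$ multiplies the $(i,j)$ entry of a matrix by $t_i/t_j$. We single out the element
\[
h:=\begin{cases}\diag(\zeta,\zeta^{-1})&\text{if } n=2,\\
\diag(\zeta,1,\zeta^{-1},1,\ldots,1)&\text{if } n\geq 3,\end{cases}
\]
of $\T$ and put $\lambda:=h_1/h_2$, so that $hE_{12}(x)h^{-1}=E_{12}(\lambda x)$.

\begin{lemma}\label{torus}\mbox{}
\begin{enumerate}[(i)]
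\item $\lambda^2\neq 1$ and $\Z[\lambda]=W_A$.
\item If $i\neq j$ and $\{i,j\}\neq\{1,2\}$, then $t_i\neq t_j$ for some $t\in\T_0$.
\item $SL_n(W_A)$ is perfect, and is generated by the matrices $E_{i,i+1}(a)$ and $E_{i+1,i}(a)$ with $a\in W_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The order of $\zeta$ is at least $3$, and at least $6$ if $n=2$. So $\lambda^2\neq1$. The image of $\Z[\lambda]$ in $\kk$ contains all squares, hence more than half of $\kk$, and so it is $\kk$. Thus $W_A=\Z[\lambda]+pW_A$, which suffices as $p$ is nilpotent.

(ii) We may suppose $i\geq 3$. If $n=3$, take $t=\diag(\zeta,\zeta,\zeta^{-2})$ and note that $\zeta^3\neq1$. If $n\geq4$, take $t_i=\zeta$, take $t_l=\zeta^{-1}$ for one other index $l\geq 3$, and let the remaining entries be $1$.

(iii) Elementary matrices generate $SL_n(W_A)$. Each is a commutator, by the identity $[h,E_{12}(a)]=E_{12}((\lambda-1)a)$ and its conjugates under permutation matrices. The second assertion follows from $[E_{ij}(a),E_{jl}(1)]=E_{il}(a)$ for distinct $i,j,l$.
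\end{proof}

\begin{lemma}\label{submodules}
Let $X$ be an additive subgroup of $\M_0(\kk)$ which is stable under conjugation by $SL_n(\kk)$. Then either $X$ consists of scalar matrices or $X=\M_0(\kk)$.
\end{lemma}

\begin{proof}
We use the above notation with $A=\kk$. Suppose $N\in X$ is not scalar. Then $v$ and $Nv$ are independent for some vector $v$, so after conjugating we may assume $N_{21}\neq0$. For $a\in\kk$, the matrix $E_{12}(a)NE_{12}(-a)-N\in X$ has $(2,1)$ entry $0$ and $(1,2)$ entry $a(N_{22}-N_{11})-a^2N_{21}$. As $q>2$, we can choose $a$ to make the latter non-zero. By Lemma \ref{torus}(ii), summing the conjugates of this matrix over all $t\in\T_0$ gives an element $N'=D+be_{12}$ of $X$ with $D$ diagonal and $b\neq0$.

Now $X$ contains $hN'h^{-1}-N'=(\lambda-1)be_{12}$. Conjugating by powers of $h$ and using Lemma \ref{torus}(i), we get $\kk e_{12}\subseteq X$. Signed permutation matrices then give $\kk e_{ij}\subseteq X$ for all $i\neq j$. Finally, $E_{ji}(1)$ conjugates $ae_{ij}$ to $a(e_{ij}-e_{ji}+e_{jj}-e_{ii})$, so $X$ also contains the diagonal matrices of trace $0$.
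\end{proof}

\section{Subgroups with scalar kernel}

Let $J\subseteq\m_A$ be an ideal with $\m_AJ=0$, and set $B:=A/J$. In particular $J^2=0$ and $pJ=0$. This section is devoted to the following result.

\begin{proposition}\label{scalar}
Let $H$ be a subgroup of $GL_n(A)$ with $H\bmod J=SL_n(W_B)$, and suppose that the kernel $Z$ of $H\to SL_n(W_B)$ consists of scalar matrices. Then $uHu^{-1}\supseteq SL_n(W_A)$ for some $u\in I+\M(J)$.
\end{proposition}

The hypothesis on $Z$ says that
\begin{equation}\label{rigid}
g,g'\in H,\quad g'\equiv g \bmod J\quad\Longrightarrow\quad g'=(1+z)g\ \text{ for some } z\in J.
\end{equation}

\subsection{Lifting the torus}
The group $Z$ is central and killed by $p$. For $t\in\T$, pick $g\in H$ congruent to $t$ modulo $J$ and set $\sigma(t):=g^q$. This does not depend on $g$, and $\sigma(t)\equiv t^q=t$. If $g,g'\in H$ are congruent to elements of $\T$, then their commutator lies in $Z$, and so
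\[
(gg')^q=g^qg'^q[g',g]^{q(q-1)/2}=g^qg'^q
\]
because $q>2$. Thus $\sigma:\T\to H$ is a homomorphism. The matrix
\[
u:=|\T|^{-1}\sum_{s\in\T}s\,\sigma(s)^{-1}
\]
lies in $I+\M(J)$ and satisfies $u\sigma(t)=tu$ for all $t\in\T$. Replacing $H$ by $uHu^{-1}$, we assume from here on that $\T\subseteq H$.

\subsection{Lifting elementary matrices}

\begin{lemma}\label{roots}
For each $i\neq j$ there is an $x_{ij}\in 1+J$ such that $E_{ij}(ax_{ij})\in H$ for all $a\in W_A$.
\end{lemma}

\begin{proof}
Our assumptions on $H$ are preserved under conjugation by permutation matrices, so we may take $(i,j)=(1,2)$. For $a\in W_A$ choose
\[
g_a=E_{12}(a)+N_a\in H\quad\text{with}\quad N_a\in\M(J),
\]
and let $f(a)\in J$ be the $(2,1)$ entry of $g_a$. By \eqref{rigid} and $J^2=0$, the value $f(a)$ does not depend on the choice. We have
\begin{equation}\label{product}
g_ag_b=E_{12}(a+b)+N_a+N_b+ae_{12}N_b+bN_ae_{12}.
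\end{equation}
Since $g_ag_b$ is a possible choice for $g_{a+b}$, and $hg_ah^{-1}$ is one for $g_{\lambda a}$, we obtain
\begin{equation}\label{f}
f(a+b)=f(a)+f(b),\qquad f(\lambda a)=\lambda^{-1}f(a).
\end{equation}
We claim that $f(1)=0$.

Suppose first that $n\geq3$ or $p$ is odd. By \eqref{product}, the diagonal of $g_1g_\lambda-g_\lambda g_1$ is $(d,-d,0,\ldots,0)$, where
\[
d=f(\lambda)-\lambda f(1)=(\lambda^{-1}-\lambda)f(1).
\]
By \eqref{rigid}, the same matrix equals $zg_\lambda g_1$ for some $z\in J$, and so its diagonal is $(z,\ldots,z)$. Either assumption now forces $d=0$. As $\lambda^{-1}-\lambda$ is a unit, $f(1)=0$.

Suppose next that $n=p=2$, so that $q\geq8$. Then $\lambda=\zeta^2$ has order $q-1$, and hence the unit $1+\lambda$ is congruent modulo $2W_A$ to a power of $\lambda$. Since $f$ vanishes on $2W_A$, the relations \eqref{f} give
\[
(1+\lambda)^{-1}f(1)=f(1+\lambda)=(1+\lambda^{-1})f(1).
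\]
That is, $(\lambda^2+\lambda+1)f(1)=0$. As $\lambda^3-1$ is a unit, the claim follows in this case too.

Put $g:=g_1$. For $t\in\T_0$ we have $tgt^{-1}=(1+z)g$ by \eqref{rigid}, and the $(1,1)$ entry shows that $z=0$. Thus $g$ commutes with $\T_0$. By Lemma \ref{torus}(ii) and the claim, the only non-zero off-diagonal entry of $g$ is in position $(1,2)$. So $g=E_{12}(x)D$ with $D$ diagonal and $x\in1+J$, and
\[
hgh^{-1}g^{-1}=E_{12}((\lambda-1)x)\in H.
\]
The set of $a\in W_A$ with $E_{12}(ax)\in H$ is an additive group stable under multiplication by $\lambda$. It is therefore an ideal of $W_A=\Z[\lambda]$. It contains the unit $\lambda-1$, so it is all of $W_A$.
\end{proof}

\subsection{Proof of Proposition \ref{scalar}}
Write $x:=x_{12}$ and $y:=x_{21}$. The element $w:=E_{12}(x)E_{21}(-y)E_{12}(x)$ of $H$ agrees with $I$ outside its top left block, which is
\[
\begin{pmatrix}1-xy& x(2-xy)\\ -y&1-xy\end{pmatrix}\equiv\begin{pmatrix}0&1\\-1&0\end{pmatrix}\bmod J.
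\]
Let $h'\in\T$ be $h$ with its first two entries interchanged. Then $wh\equiv h'w \bmod J$, so $wh=(1+z)h'w$ with $z\in J$ by \eqref{rigid}. Since $1-xy\in J$, comparing $(1,1)$ entries gives $(h_1-h_2)(1-xy)=0$. Hence $xy=1$. By symmetry, $x_{ij}x_{ji}=1$ for all $i\neq j$.

Define $u=\diag(u_1,\ldots,u_n)\in I+\M(J)$ by $u_1:=1$ and $u_{i+1}:=u_ix_{i,i+1}$. Conjugation by $u$ takes $E_{ij}(ax_{ij})$ to $E_{ij}(a)$ whenever $|i-j|=1$. Lemmas \ref{roots} and \ref{torus}(iii) now give $uHu^{-1}\supseteq SL_n(W_A)$. \qed

\section{Proof of the main theorem}

Suppose first that $A$ is finite. Replace $G$ by the subgroup of elements whose reduction lies in $SL_n(\kk)$, and $A$ by the pre-image of $\kk$ in $A$. This changes neither $\m_A$ nor $W_A$, so we may assume that $A/\m_A=\kk$.

We use induction on $|A|$, the case $A=\kk$ being trivial. If $\m_A\neq0$, choose a minimal non-zero ideal $J=\epsilon A$ and put $B:=A/J$. Then $J\subseteq\m_A$, $\m_AJ=0$ and $J\cong\kk$. By induction, after conjugating $G$ by an element of $I+\M(\m_A)$, we have $G\bmod J\supseteq SL_n(W_B)$. Let $H$ be the commutator subgroup of
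\[
\{g\in G: g\bmod J\in SL_n(W_B)\}.
\]
Then $H\subseteq SL_n(A)$, and $H\bmod J=SL_n(W_B)$ because the latter group is perfect.

The kernel of $SL_n(A)\to SL_n(B)$ is $I+\epsilon\M_0(\kk)$, and $H$ acts on it by conjugation through its quotient $SL_n(\kk)$. So Lemma \ref{submodules} applies to
\[
X:=\{N\in\M_0(\kk): I+\epsilon N\in H\}.
\]
If $X=\M_0(\kk)$, then $H$ is the full pre-image of $SL_n(W_B)$ in $SL_n(A)$, and so contains $SL_n(W_A)$. If $X$ consists of scalars, we apply Proposition \ref{scalar}. This proves the theorem for finite $A$.

In general $A$ is the inverse limit of the finite rings $A/\m_A^r$. Let $C_r$ be the set of $u\in I+\M(\m_A)$ for which the image of $uGu^{-1}$ in $GL_n(A/\m_A^r)$ contains that of $SL_n(W_A)$. The $C_r$ form a decreasing sequence of closed subsets of a compact space, and they are non-empty by the finite case. Take $u$ in their intersection. Since $uGu^{-1}$ is closed, it contains $SL_n(W_A)$. \qed

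\begin{remark}\label{F4}
The conclusion fails for $n=2$ and $\kk=\F_4$. Let $A=W(\F_4)$. By Hensel's lemma there are $\omega,\tau\in A$ with $\omega^2+\omega+1=0$ and $\tau^2+\tau-1=0$. Let $G$ be the subgroup of $SL_2(A)$ generated by
\[
\alpha:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\quad\text{and}\quad
\beta:=\begin{pmatrix}\omega&-\tau\\0&\omega^2\end{pmatrix}.
\]
The characteristic polynomials of $\alpha$, $\beta$ and $\alpha\beta$ are $Y^2+1$, $Y^2+Y+1$ and $Y^2-\tau Y+1$, and the last of these divides $Y^5-1$. Hence $\alpha^2=-I$ and $\beta^3=(\alpha\beta)^5=I$. By the classical presentation $A_5=\langle a,b\mid a^2=b^3=(ab)^5=1\rangle$ of the alternating group, $G/\{\pm I\}$ is a quotient of $A_5$. So $G\bmod 2$ is a non-trivial quotient of the simple group $A_5$. It therefore has order $60$ and equals $SL_2(\F_4)$. But $G$ is finite, so it is closed and contains no conjugate of the infinite group $SL_2(A)$.

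The gap in \cite{man} is in Theorem 3.5 there, which gives $H^2(SL_2(\F_4),\F_2)=0$ although $A_5$ has a non-split double cover. Its proof passes from $t^{2(1+p^b)}=1$ on $\kk^\times$ to $2(1+p^b)=q-1$. Only divisibility follows, and this also holds for $q=4$, $b=1$. The exceptional behaviour of $SL_2(\F_4)$ is itself well known; see the lists of exceptions in \cite[section 3]{AB}. For $n=2$ and $q=2,3,5$, see \cite[Remark 4.4]{man}.
\end{remark}

\begin{remark}
Two of the inputs to the earlier proofs can now be read off from the main theorem. Taking $A=W(\kk)/p^{m+1}$ with $m\geq1$, we see that no proper subgroup of $SL_n(A)$ maps onto $SL_n(\kk)$. In particular $SL_n(A)\to SL_n(W(\kk)/p^m)$ does not split. Next, let $A=\kk[\epsilon]$ be the ring of dual numbers and let $\xi:SL_n(\kk)\to\M(\kk)$ be a $1$-cocycle. The matrices $(I+\epsilon\xi(g))g$ form a group of the same order as $SL_n(\kk)$, so some element of $I+\epsilon\M(\kk)$ conjugates this group onto $SL_n(\kk)$. This says that $\xi$ is a coboundary, and hence $H^1(SL_n(\kk),\M(\kk))=0$.
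\end{remark}

\end{document}
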